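\documentclass[a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{rem}{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\title{Every tree is close to a tree determined by its\\ chromatic symmetric function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stanley asked whether every tree is determined by its chromatic symmetric function. We prove that every tree has this property after a small enlargement. If no vertex of a tree is adjacent to more than $m$ leaves, then attaching at most $m+2$ new leaves gives a tree that is determined by its chromatic symmetric function. For instance, four leaves suffice for every tree of maximum degree 3. For an arbitrary tree of order $n$, we show that $O(\sqrt n)$ new vertices suffice. The proofs differentiate with respect to the power sums and then evaluate at a specialization that annihilates a known part of the tree.
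\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $|G|$ is the number of vertices of a graph $G$. Let $x$ be a vertex of a tree $T$. A {\it branch} at $x$ is a component of $T-x$, rooted at the neighbor of $x$ that it contains. The {\it leaf degree} of $x$ is the number of leaves adjacent to $x$. A tree is {\it proper} if each of its non-leaf vertices has positive leaf degree.

The {\it chromatic symmetric function} of a graph $G$, introduced by Stanley \cite{Stanley}, is
$$X_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},$$
where $\kappa$ runs through the proper colorings of $G$ by positive integers. We call a tree $T$ {\it determined} if every graph $F$ with $X_F=X_T$ is isomorphic to $T$. A question raised in \cite{Stanley} is now usually stated as follows.

\begin{conj}[Stanley's tree problem]\label{conj}
Every tree is determined.
\end{conj}

Conjecture \ref{conj} has been verified up to order 29 \cite{HJ}. It holds for spiders \cite{MMW}, caterpillars \cite{LS}, trees with exactly two vertices of degree at least 3 \cite{WYZ}, and trees of diameter at most five \cite{GOT}. Zeng \cite{Zeng} recently settled the case of proper trees in which each vertex with two or more non-leaf neighbors has a leaf degree that occurs nowhere else; see also Awan \cite{Awan}. Each of these results restricts the structure of the whole tree.

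Our main result applies to all trees. It says that any tree, including any counterexample to Conjecture \ref{conj}, is only a few vertices away from a determined tree.

\begin{thm}\label{main}
Let $T$ be a tree of order $n$ with maximum leaf degree $m$.
\begin{itemize}
\item[(i)] A determined tree can be obtained from $T$ by attaching at most $m+2$ leaves.
\item[(ii)] $T$ is a subtree of a determined tree of order at most $n+\sqrt{12n}+5$.
\end{itemize}
\end{thm}

Thus $\Delta+1$ leaves suffice for a tree of maximum degree $\Delta$, however large the tree is. Bounding $m$ does not make Conjecture \ref{conj} easier: by a theorem of Orellana and Tomba \cite{OT}, the conjecture is equivalent to its restriction to trees with $m=1$. For such trees three leaves suffice. Conjecture \ref{conj} itself remains open.

Part (i) comes from the following criterion. Call a vertex $u$ of $T$ {\it dominant} if $u$ has exactly one non-leaf neighbor, this neighbor is adjacent to a leaf, and the leaf degree of $u$ exceeds that of every other vertex by at least 2. Call $u$ {\it heavy} if, for every vertex $x\ne u$, at most one branch at $x$ has more vertices than the branch containing $u$. A heavy vertex can be found in any tree by walking away from a centroid, always into a largest branch.

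\begin{thm}\label{dominant}
Let $T$ be a tree with a dominant vertex $u$. If $u$ is heavy, or if $T$ is proper, then $T$ is determined.
\end{thm}

Differentiation with respect to the power sums goes back to Stanley \cite{Stanley}, and Wang, Yu, and Zhang \cite{WYZ} applied it to Conjecture \ref{conj}. We combine it with the polynomials of rooted trees studied in \cite{AMZ,LW}. The use of Eisenstein's criterion for these polynomials follows Loehr and Warrington \cite{LW}, and the idea of identifying larger and larger branches appears in Loebl and Sereni \cite{LS}. The new step is a cancellation lemma, proved in Section 2: a branch common to two trees with equal chromatic symmetric functions can be cancelled, at the cost of specializing the power sums. The difficulty is then to find a permitted specialization that keeps enough information. In Section 3, we do this for a dominant vertex and prove Theorems \ref{dominant} and \ref{main}(i). In Section 4, we do it for a long twig and prove Theorem \ref{main}(ii).

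\section{Preliminaries}

Let $p_j=\sum_i x_i^j$. These power sums are algebraically independent, and we write $\Lambda=\Q[p_1,p_2,\dots]$ and $\Lambda^{(r)}=\Q[p_1,\dots,p_r]$. For a tree $T$, put $U_T=(-1)^{|T|-1}X_T$. Stanley's expansion \cite[Theorem 2.5]{Stanley} reads
\begin{equation}\label{expansion}
U_T=\sum_{D\subseteq E(T)}(-1)^{|D|}\prod_{H}p_{|H|},
\end{equation}
where $H$ runs through the components of $T-D$.

Trees are characterized among graphs by their chromatic polynomials. Hence if $T$ is a tree and $X_F=X_T$, then $F$ is a tree of the same order. We need two further known facts. A {\it twig} is a maximal path that starts at a leaf and whose internal vertices have degree 2; its length is its number of edges.

\begin{lem}\label{known}
Let $T$ and $F$ be trees with $X_T=X_F$.
\begin{itemize}
\item[(i)] {\rm (Gonzalez, Orellana, and Tomba \cite{GOT}; see also Liu and Tang \cite{LT}.)} For each $i\ge1$, the trees $T$ and $F$ have equally many vertices of leaf degree $i$.
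\item[(ii)] {\rm (Crew \cite[Theorem 3]{Crew}.)} For each $i\ge 1$, they have equally many twigs of length $i$.
\end{itemize}
\end{lem}

Let $B$ be a rooted tree. By the {\it branches of $B$} we mean the branches at its root. Define $P_B\in z\Lambda[z]$ by the sum \eqref{expansion} for $B$, except that the component $H$ containing the root contributes $z^{|H|}$ in place of $p_{|H|}$. Put
$$Q_B=P_B-U_B.$$
Both $P_B$ and $Q_B$ lie in $\Lambda^{(|B|)}[z]$ and are monic of degree $|B|$ in $z$. Let $\varphi\colon z\Lambda[z]\to\Lambda$ be the $\Lambda$-linear map with $\varphi(z^j)=p_j$. Each edge at the root is either kept or deleted, so
\begin{equation}\label{recursion}
P_B=z\prod_{C}Q_C,\qquad U_B=\varphi(P_B),\qquad P_B=Q_B-Q_B(0),
\end{equation}
where $C$ runs through the branches of $B$. For a single vertex, $Q_B=z-p_1$.

The next lemma is a form of the rooted version of Conjecture \ref{conj}, which is known \cite{AMZ,LW}.

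\begin{lem}\label{rooted}
If $B$ is a rooted tree and $r\ge|B|$, then $Q_B$ is irreducible in $\Lambda^{(r)}[z]$. If $Q_B=Q_{B'}$, then $B\cong B'$ as rooted trees.
\end{lem}
\begin{proof}
The polynomial $Q_B$ has degree 1 in $p_{|B|}$, with coefficient $-1$, so it is irreducible. By \eqref{recursion} and unique factorization, $Q_B$ determines the multiset of the polynomials $Q_C$ of its branches. The second assertion follows by induction.
\end{proof}

A {\it specialization} is a homomorphism $\sigma$ from $\Lambda$ to a commutative $\Q$-algebra. For $g\in\Lambda[z]$, we write $g^\sigma$ for the result of applying $\sigma$ to the coefficients of $g$. Let $\Phi$ be a nonempty multiset of rooted trees. Write $|\Phi|$ for the sum of their orders, and put $Q_\Phi=\prod_{C\in\Phi}Q_C$. We say that $\sigma$ {\it annihilates} $\Phi$ if
$$\sigma\big(\varphi(Q_\Phi\, g)\big)=0\qquad\text{for all }g\in z\Lambda[z].$$

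\begin{lem}\label{annihilate}
Let $r=|\Phi|$.
\begin{itemize}
\item[(i)] There is a specialization $\rho\colon\Lambda\to\Lambda^{(r)}$ that fixes $p_1,\dots,p_r$ and annihilates $\Phi$. Every specialization $\sigma$ that annihilates $\Phi$ satisfies $\sigma\circ\rho=\sigma$.
\item[(ii)] If $\sigma$ annihilates $\Phi$, and the multiset of branches of a rooted tree $R$ contains $\Phi$, then $\sigma$ annihilates $\{R\}$.
\end{itemize}
\end{lem}
\begin{proof}
Write $Q_\Phi=z^r+a_1z^{r-1}+\dots+a_r$, where $a_j\in\Lambda^{(r)}$. By linearity, $\sigma$ annihilates $\Phi$ if and only if
\begin{equation}\label{recurrence}
\sigma(p_{r+i})+\sum_{j=1}^r\sigma(a_j)\sigma(p_{r+i-j})=0\qquad\text{for all }i\ge1.
\end{equation}
So every homomorphism defined on $\Lambda^{(r)}$ has exactly one extension to $\Lambda$ that annihilates $\Phi$. This proves (i).

In (ii), $P_R$ is a multiple of $zQ_\Phi$. Hence $\sigma(\varphi(P_R\,g))=0$ for all $g\in\Lambda[z]$, and in particular $\sigma(U_R)=0$. Now use $Q_R=P_R-U_R$.
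\end{proof}

We can now prove the cancellation lemma.

\begin{lem}\label{cancel}
Let $T$ and $F$ be trees with $X_T=X_F$. Suppose that the branches at $x\in V(T)$ are the members of $\Phi$ together with $C_1,\dots,C_d$, and that the branches at $x'\in V(F)$ are copies of the members of $\Phi$ together with $C'_1,\dots,C'_e$. If $\sigma$ annihilates $\Phi$, then
$$\prod_{i=1}^d Q_{C_i}^\sigma=\prod_{i=1}^e Q_{C'_i}^\sigma .$$
\end{lem}
\begin{proof}
Let $r=|\Phi|$ and $g=z\big(\prod_i Q_{C_i}-\prod_i Q_{C'_i}\big)$. By \eqref{recursion}, $\varphi(Q_\Phi\, g)=U_T-U_F=0$. For $j>r$, the polynomial $Q_\Phi$ does not involve $p_j$. Applying $\partial/\partial p_j$ therefore gives
$$[z^j](Q_\Phi\, g)+\varphi\Big(Q_\Phi\,\frac{\partial g}{\partial p_j}\Big)=0,$$
where $[z^j]$ extracts the coefficient of $z^j$. The specialization $\sigma$ sends the second term to 0. Hence $Q_\Phi^\sigma\, g^\sigma$ has degree at most $r$. Since $Q_\Phi^\sigma$ is monic of degree $r$ and $z$ divides $g^\sigma$, we get $g^\sigma=0$.
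\end{proof}

\section{Trees with a dominant vertex}

Throughout this section, $k\ge3$ is an integer, which will be the leaf degree of the dominant vertex. Let $S$ be the star with $k$ leaves, rooted at its center, and let $\Phi_0$ consist of $S$ and a one-vertex tree. We first construct a specialization that annihilates $\Phi_0$.

Let $w$ and $\eps$ be indeterminates, and let $\mathcal O=\Q[w][[\eps]]$. Put
$$\alpha=1+\eps,\qquad \gamma=\alpha(\alpha-1)^k .$$
Since 0 is a simple root of $z(z-1)^k$, there is a power series $\beta\in\eps^k\Q[[\eps]]$ with $\beta(\beta-1)^k=\gamma$. Put $\theta=1-w\alpha-(1-w)\beta$, so that $\theta\equiv1-w-w\eps\pmod{\eps^2}$. Define $\sigma\colon\Lambda\to\mathcal O$ by
$$\sigma(p_j)=w\alpha^j+(1-w)\beta^j+\theta .$$
Then $\sigma(p_1)=1$, and for $g\in z\Lambda[z]$ we have
\begin{equation}\label{atoms}
\sigma(\varphi(g))=w\,g^\sigma(\alpha)+(1-w)\,g^\sigma(\beta)+\theta\, g^\sigma(1).
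\end{equation}
Thus $P_S^\sigma=z(z-1)^k$ and $\sigma(U_S)=\gamma$. It follows that
$$Q_{\Phi_0}^\sigma=(z-1)\big(z(z-1)^k-\gamma\big).$$
This polynomial vanishes at $\alpha$, $\beta$ and 1. By \eqref{atoms}, $\sigma$ annihilates $\Phi_0$.

For a rooted tree $C$, let $\ell(C)$ be the number of its childless vertices. Call $C$ {\it tame} if no vertex has more than $k-2$ childless children. For nonzero $g\in\mathcal O[z]$, let $\operatorname{in}(g)\in\Q[w][\xi]$ be the coefficient of the lowest power of $\eps$ occurring in $g(1+\eps\xi)$. Note that $\operatorname{in}(gh)=\operatorname{in}(g)\operatorname{in}(h)$. Put
$$Y_C=\operatorname{in}(Q_C^\sigma),\qquad N_C=w\,Q_C^\sigma(\alpha)+(1-w)\,Q_C^\sigma(1).$$

\begin{lem}\label{tame}
Let $C$ be a tame rooted tree, and let $\ell=\ell(C)$. Then
\begin{itemize}
\item[(a)] $Q_C^\sigma\equiv z^{|C|-\ell}(z-1)^\ell\pmod\eps$;
\item[(b)] $Q_C^\sigma(1+\eps\xi)\equiv\eps^\ell Y_C(\xi)\pmod{\eps^{\ell+1}}$, and $Y_C$ is monic of degree $\ell$, irreducible, and congruent to $\xi^\ell$ modulo $w$.
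\end{itemize}
If $|C|\ge2$, then moreover
\begin{itemize}
\item[(c)] $Q_C^\sigma(\beta)\equiv-\eps^\ell b_C\pmod{\eps^{\ell+1}}$ for some $b_C\in w\Q[w]$;
\item[(d)] $N_C\equiv\eps^{\ell+1}e_C\pmod{\eps^{\ell+2}}$ for some $e_C\in w^2\Q[w]$;
\item[(e)] $Y_C(0)\ne0$.
\end{itemize}
\end{lem}
\begin{proof}
We use induction on $|C|$. If $|C|=1$, then $Q_C^\sigma=z-1$ and $Y_C=\xi$. So let $C_1,\dots,C_d$ be the branches of $C$, where $d\ge1$, and put $\Pi=\prod_iY_{C_i}$. By induction, $\Pi$ is monic of degree $\ell$ and congruent to $\xi^\ell$ modulo $w$. In particular, $w$ divides $\Pi(0)$. By \eqref{recursion},
$$P_C^\sigma(1+\eps\xi)\equiv\eps^\ell\,\Pi(\xi)\pmod{\eps^{\ell+1}}.$$
Suppose that exactly $j$ of the branches are single vertices. By (c) for the other branches, $P_C^\sigma(\beta)=\beta\prod_iQ^\sigma_{C_i}(\beta)$ is divisible by $\eps^{k+\ell-j}$. Since $j\le k-2$, it is divisible by $\eps^{\ell+2}$. Hence \eqref{atoms} gives
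\begin{equation}\label{UC}
\sigma(U_C)\equiv w\,P_C^\sigma(\alpha)+(1-w)\,P_C^\sigma(1)-\eps^{\ell+1}w\,\Pi(0)\pmod{\eps^{\ell+2}}.
\end{equation}
Since $Q_C=P_C-U_C$, this proves (d) with $e_C=w\Pi(0)$.

Put $b_C=w\Pi(1)+(1-w)\Pi(0)$, which is divisible by $w$. By \eqref{UC}, $\sigma(U_C)\equiv\eps^\ell b_C\pmod{\eps^{\ell+1}}$. This proves (a) and (c). It also proves (b), apart from irreducibility, with $Y_C=\Pi-b_C$. Finally,
$$(1-w)Y_C(0)=-wY_C(1)\qquad\text{and}\qquad Y_C(1)\equiv1\pmod w .$$
So $Y_C(0)$ is divisible by $w$ but not by $w^2$. This gives (e), and $Y_C$ is irreducible by Eisenstein's criterion.
\end{proof}

The polynomial $Y_C$ does not determine $C$. For example, if $|C|\ge 2$, it is unchanged when a new root is added above the old one. The next lemma uses one more power of $\eps$ to compare orders.

\begin{lem}\label{divide}
Let $C$ and $C'$ be tame rooted trees. If $Q_C^\sigma$ divides $Q_{C'}^\sigma$ in $\mathcal O[z]$, then $|C|=|C'|$.
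\end{lem}
\begin{proof}
Write $Q_{C'}^\sigma=Q_C^\sigma f$, and let $a=|C'|-|C|$. Then $Y_C$ divides $Y_{C'}$. By Lemma \ref{tame}(b), $Y_C=Y_{C'}$, and so $\ell(C)=\ell(C')=:\ell$. If one of $C$ and $C'$ is a single vertex, then so is the other, by Lemma \ref{tame}(e). Hence we may assume that both have at least two vertices.

By Lemma \ref{tame}(a), $f\equiv z^a\pmod\eps$. Therefore $f(1)\equiv1\pmod\eps$ and $f(\alpha)-f(1)\equiv a\eps\pmod{\eps^2}$. Now
$$N_{C'}=f(1)N_C+w\,Q_C^\sigma(\alpha)\big(f(\alpha)-f(1)\big).$$
Comparing the coefficients of $\eps^{\ell+1}$, we obtain
$$e_{C'}=e_C+a\,w\,Y_C(1).$$
Modulo $w^2$, this reads $0\equiv aw$. Thus $a=0$.
\end{proof}

Next we show that a dominant vertex can be recognized from the chromatic symmetric function.

\begin{lem}\label{recognize}
Let $T$ and $F$ be trees with $X_T=X_F$. If $T$ has a dominant vertex of leaf degree $k$, then so does $F$.
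\end{lem}
\begin{proof}
The branches at the non-leaf neighbor of the dominant vertex of $T$ include $\Phi_0$. Hence $\sigma(U_F)=\sigma(U_T)=0$.

By Lemma \ref{known}(i), $F$ has a vertex $u'$ of leaf degree $k$, and all its other vertices have leaf degree at most $k-2$. Let $C_1,\dots,C_d$ be the branches at $u'$ with at least two vertices. They are tame. Rooting $F$ at $u'$ and using \eqref{atoms}, we get
$$0=\sigma(U_F)=\gamma\Big(w\prod_{i=1}^dQ^\sigma_{C_i}(\alpha)+(1-w)\prod_{i=1}^dQ^\sigma_{C_i}(\beta)\Big).$$
By Lemma \ref{tame}(b) and (c), it follows that
$$w\prod_{i=1}^dY_{C_i}(1)+(1-w)\prod_{i=1}^d(-b_{C_i})=0 .$$
The left side equals 1 if $d=0$, and is congruent to $w$ modulo $w^2$ if $d\ge2$. So $d=1$.

Let $v'$ be the root of $C_1$, and now root $F$ at $v'$. Then $U_F=\varphi(Q_SP_{C_1})$. Since $Q_S^\sigma$ vanishes at $\alpha$ and $\beta$, \eqref{atoms} gives
$$0=\sigma(U_F)=-\theta\gamma\prod_{C}Q_C^\sigma(1),$$
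where $C$ runs through the branches of $C_1$. By Lemma \ref{tame}(b) and (e), one of these branches is a single vertex. Thus $v'$ is adjacent to a leaf, and $u'$ is dominant.
\end{proof}

We now prove Theorem \ref{dominant}. In the main case, we enlarge a common part of the two trees step by step. As this part grows, Lemma \ref{annihilate}(i) leaves more power sums unspecialized, and these identify the branches needed for the next step.

\begin{proof}[\bf Proof of Theorem \ref{dominant}]
Let $k$ be the leaf degree of $u$, and let $v$ be the non-leaf neighbor of $u$. Since $v$ is adjacent to a leaf, $k\ge3$. Let $F$ be a graph with $X_F=X_T$. Then $F$ is a tree, and by Lemma \ref{recognize} it has a dominant vertex $u'$ of leaf degree $k$. Let $v'$ be the non-leaf neighbor of $u'$. Every branch in $T$ that avoids $u$ is tame, and so is every branch in $F$ that avoids $u'$.

\medskip
{\it Case} 1. $u$ is heavy.

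Consider the triples $(x,x',\Phi)$ with the following properties:
\begin{itemize}
\item $\Phi$ is a collection of branches at $x\in V(T)$, one of which contains $u$;
\item there is an isomorphic collection of branches at $x'\in V(F)$, one of which contains $u'$;
\item $\sigma$ annihilates $\Phi$.
\end{itemize}
One such triple is $(v,v',\Phi_0)$. Choose a triple for which $r=|\Phi|$ is as large as possible. Let $C_1,\dots,C_d$ be the remaining branches at $x$, and let $C'_1,\dots,C'_e$ be the remaining branches at $x'$. All of them are tame. Take $\rho$ as in Lemma \ref{annihilate}(i). By Lemma \ref{cancel},
\begin{equation}\label{product}
\prod_{i=1}^dQ_{C_i}^\rho=\prod_{j=1}^eQ_{C'_j}^\rho\qquad\text{in }\Lambda^{(r)}[z].
\end{equation}

Suppose that $|C_i|\le r$. Then $Q_{C_i}^\rho=Q_{C_i}$ is irreducible by Lemma \ref{rooted}, so it divides some $Q_{C'_j}^\rho$. Since $\sigma\circ\rho=\sigma$, the polynomial $Q_{C_i}^\sigma$ divides $Q_{C'_j}^\sigma$. Lemma \ref{divide} gives $|C'_j|=|C_i|\le r$. Hence $Q_{C'_j}^\rho=Q_{C'_j}$. This is a monic multiple of $Q_{C_i}$ of the same degree, so it equals $Q_{C_i}$. By Lemma \ref{rooted}, $C_i\cong C'_j$. Cancel this factor from \eqref{product} and repeat. In this way the branches $C_i$ of order at most $r$ are matched with distinct isomorphic branches at $x'$.

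Since $u$ is heavy, at most one of $C_1,\dots,C_d$ has order greater than $r$. Suppose that there is one, say $D$. Then $Q_D^\rho$ is the product of the polynomials $Q_{C'_j}^\rho$ over the unmatched branches $C'_j$. Applying $\sigma$ and then $\operatorname{in}$, we see that $Y_D$ is the product of the corresponding polynomials $Y_{C'_j}$. As $Y_D$ is irreducible, there is exactly one unmatched branch $D'$.

Consequently $R=T-V(D)$, rooted at $x$, is isomorphic to $F-V(D')$, rooted at $x'$. These two rooted trees are branches at the roots of $D$ and $D'$, and they contain $u$ and $u'$, respectively. By Lemma \ref{annihilate}(ii), $\sigma$ annihilates $\{R\}$. Since $|R|>r$, this contradicts the choice of the triple.

So all of $C_1,\dots,C_d$ are matched. Since $|T|=|F|$, all of $C'_1,\dots,C'_e$ are matched too, and $T\cong F$.

\medskip
{\it Case} 2. $T$ is proper.

By Lemma \ref{known}(i), $F$ is also proper. Let $\mathcal C$ be the class of tame rooted trees in which every vertex that has a child has a childless child. Let $C\in\mathcal C$ with $|C|\ge2$. In the notation of the proof of Lemma \ref{tame}, $\xi$ divides $\Pi$, and so $\Pi=Y_C-Y_C(0)$. By unique factorization, $Y_C$ determines the multiset of the polynomials $Y_{C_i}$ of the branches of $C$. By induction, $Y_C$ determines $C$ within $\mathcal C$.

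Apply Lemma \ref{cancel} to $v$, $v'$, $\Phi_0$ and $\sigma$, and then apply $\operatorname{in}$. We obtain $\prod_iY_{C_i}=\prod_jY_{C'_j}$, where the $C_i$ and the $C'_j$ are the branches at $v$ and at $v'$ outside $\Phi_0$. These branches lie in $\mathcal C$. By unique factorization they agree up to order and isomorphism, so $T\cong F$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(i)]
Stars are determined, so assume that $T$ is not a star. Root $T$ at a centroid $c$, that is, a vertex whose branches all have order at most $n/2$. Starting at $c$, repeatedly move to a child with the most descendants, until a leaf is reached. Let $u$ be the parent of this leaf. All children of $u$ are leaves. Since $T$ is not a star, $u\ne c$ and the parent $v$ of $u$ is not a leaf.

We check that $u$ is heavy. Let $x\ne u$. If $x$ is an ancestor of $u$, then the only branch at $x$ that can be larger than the one containing $u$ is the one containing the parent of $x$. Otherwise $u$ and $c$ lie in the same branch at $x$. That branch has at least $n/2$ vertices, so it is the largest.

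Attach leaves to $u$ until its leaf degree is $m+2$. This takes at most $m+1$ leaves. If $v$ is not adjacent to a leaf, attach one leaf to $v$. Since $m\ge1$, the vertex $u$ is now dominant. It is still heavy, because at any old vertex $x\ne u$ each new leaf either lies in the branch containing $u$ or forms a branch of order 1. By Theorem \ref{dominant}, the new tree is determined.
\end{proof}

\begin{rem}
The gap of 2 in the definition of a dominant vertex is needed for Lemma \ref{divide}. Let the root of $C$ have $k-1$ childless children and one further child, which has a childless child. Obtain $C'$ by adding a new root above the root of $C$. As an unrooted tree, $C'$ has a vertex whose branches include $\Phi_0$. Hence $\sigma(U_{C'})=0$ and $Q_{C'}^\sigma=zQ_C^\sigma$. We do not know how to prove Theorem \ref{dominant} for improper trees without assuming that $u$ is heavy.
\end{rem}

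\section{Trees with a long twig}

Theorem \ref{main}(i) is weak when some vertex is adjacent to very many leaves. In this section we use a twig in place of the dominant vertex. Fix an integer $k\ge2$. Call an edge $e$ of a tree $T$ a {\it $k$-edge} if both components of $T-e$ have order divisible by $k$.

\begin{thm}\label{twig}
If a tree $T$ has a twig of length at least $2k$ and has exactly two $k$-edges, then $T$ is determined.
\end{thm}

Let $L_j$ be the path of order $j$, rooted at an end, and put $u_j=U_{L_j}$. By \eqref{recursion},
$$Q_{L_j}=z^j-u_1z^{j-1}-\dots-u_j\qquad\text{and}\qquad u_j=p_j-u_1p_{j-1}-\dots-u_{j-1}p_1 .$$
The second identity says that
\begin{equation}\label{paths}
\Big(1-\sum_{j\ge1}u_jt^j\Big)\Big(1+\sum_{j\ge1}p_jt^j\Big)=1 .
\end{equation}
Define a specialization $\tau\colon\Lambda\to\Q[w]$ by
$$1+\sum_{j\ge1}\tau(p_j)t^j=\frac1{1-t^k-wt(1+t+\dots+t^{k-1})^2}.$$
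The denominator has degree $2k-1$ in $t$, so $\tau(u_j)=0$ for $j\ge2k$. Apply $\tau$ to \eqref{paths} and take the coefficient of $t^{2k+i}$. The result is condition \eqref{recurrence} for $\Phi=\{L_{2k}\}$, so $\tau$ annihilates $\{L_{2k}\}$. Modulo $w^2$, the series defining $\tau$ equals $1/(1-t^k)+wt/(1-t)^2$. Hence
\begin{equation}\label{firstorder}
\tau(p_j)\equiv
\begin{cases}
1+jw,&\text{if }k\mid j,\\
jw,&\text{otherwise}
\end{cases}
\pmod{w^2}.
\end{equation}

For a rooted tree $C$, write $D\le C$ if $D$ consists of a vertex of $C$ and all its descendants, and write $D<C$ if also $D\ne C$. Call $C$ {\it $k$-free} if $k\nmid|D|$ for all $D\le C$.

\begin{lem}\label{free}
If $C$ is $k$-free, then $Q_C^\tau$ is irreducible in $\Q[w][z]$, and it determines $C$ among $k$-free rooted trees.
\end{lem}
\begin{proof}
We prove by induction that there are positive integers $c_D$, depending only on $D$, such that
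\begin{equation}\label{cD}
Q_C^\tau\equiv z^{|C|}-w\sum_{D\le C}c_D\,z^{|C|-|D|}\pmod{w^2}
\qquad\text{and}\qquad
\sum_{\substack{D\le C\\ k\,\mid\,|C|-|D|}}c_D=|C|.
\end{equation}
Multiplying the congruences for the branches of $C$, we get
$$P_C^\tau\equiv z^{|C|}-w\sum_{D<C}c_D\,z^{|C|-|D|}\pmod{w^2}.$$
Since $k\nmid|C|$, it follows from \eqref{firstorder} that $\tau(U_C)\equiv c_Cw\pmod{w^2}$, where
$$c_C=|C|-\sum_{\substack{D<C\\ k\,\mid\,|C|-|D|}}c_D .$$
This gives both parts of \eqref{cD}. To see that $c_C>0$, let $D_1,\dots,D_s$ be the maximal subtrees occurring in the last sum. They are disjoint and avoid the root of $C$. Applying the second part of \eqref{cD} to each of them, we obtain $c_C=|C|-\sum_i|D_i|\ge1$.

By \eqref{cD} and Eisenstein's criterion, $Q_C^\tau$ is irreducible. The last assertion follows from \eqref{recursion} by unique factorization and induction, as in Lemma \ref{rooted}.
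\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{twig}]
Let $F$ be a graph with $X_F=X_T$, so that $F$ is a tree. Their common order $n$ is divisible by $k$. By Lemma \ref{known}(ii), $F$ has a twig of length at least $2k$. By \eqref{expansion}, the number of $k$-edges can be read from the coefficients of the monomials $p_ap_{n-a}$ with $k\mid a$. So $F$ also has exactly two $k$-edges.

Choose $x\in V(T)$ and $x'\in V(F)$ at which $L_{2k}$ is a branch. In each tree, the $k$-th and $2k$-th edges from the leaf of this branch are $k$-edges, so there are no others. Hence all remaining branches at $x$ and at $x'$ are $k$-free. By Lemma \ref{cancel}, the product of the polynomials $Q_C^\tau$ over these branches is the same for $T$ and $F$. By Lemma \ref{free} and unique factorization, $T\cong F$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(ii)]
Let $k=\lceil\sqrt{n/3}\,\rceil+1$, and root $T$ at any vertex $x$. Process the other vertices of $T$, children before parents. When $y$ is processed, attach one leaf to $y$ if the subtree formed by $y$ and its current descendants has order divisible by $k$. At the end, all branches at $x$ are $k$-free.

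Let $a$ be the number of leaves attached. In the resulting tree, let $s(y)$ be the order of the subtree formed by $y$ and its descendants, and put $q(y)=\lfloor s(y)/k\rfloor$. Then $q(y)\ge\sum_{y'}q(y')$, where $y'$ runs through the children of $y$ in $T$. The inequality is strict if a leaf was attached to $y$, because then $s(y)-1=1+\sum_{y'}s(y')$ is a multiple of $k$ greater than $k\sum_{y'}q(y')$. Hence $a\le q(x)\le(n+a)/k$, and so $a\le n/(k-1)$.

Finally, join $x$ to an end of a new path. Choose the order of this path between $2k$ and $3k-1$ so that the total order is divisible by $k$. The tree obtained has a twig of length at least $2k$ and exactly two $k$-edges, so it is determined by Theorem \ref{twig}. The number of new vertices is at most
$$\frac{n}{k-1}+3k-1\le\sqrt{3n}+\sqrt{3n}+5=\sqrt{12n}+5,$$
as required.
\end{proof}

\end{document}
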